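# One short proof of asymptotic normality for subsampling with replacement and Poisson subsampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Wang, Zou and Wang [1, Theorems 1 and 2] is the conditional asymptotic normality of a subsample M-estimator, under sampling with replacement and under Poisson sampling. We give one short proof for both designs. It uses a single moment bound, Chebyshev's inequality, the mean value inequality and Lyapunov's central limit theorem. It needs no consistency theorem, convexity lemma or fixed point theorem. We also show that the printed Poisson statement omits a nondegeneracy condition and is false without one. Our proof supplies such a condition, with the best possible exponent.

## 1. The theorem

Let $Z,Z_1,\dots,Z_n$ be i.i.d. and write $\mathbb P_nf=n^{-1}\sum_i f(Z_i)$. The full-data estimator $\hat\theta$ maximizes $\mathbb P_nm_\theta$ over $\theta\in\Theta\subset\mathbb R^d$.

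Let $s=s_n\to\infty$ with $s\le n$. Let $\pi_1,\dots,\pi_n>0$ sum to one; they may depend on the data in any way. There are two designs.

- **(R) With replacement.** Draw $s$ indices independently from $\pi$.
- **(P) Poisson.** Assuming $s\pi_i\le1$, select each index $i$ independently with probability $s\pi_i$.

If index $i$ is selected $N_i$ times, put
$$\mathbb P^*f=\sum_{i=1}^n\frac{N_i f(Z_i)}{ns\pi_i}.$$
The subsample estimator $\tilde\theta$ maximizes $\mathbb P^*m_\theta$ over $\Theta$. For (P), [1] divides by the realized sample size instead of $s$, which gives the same maximizer.

Dots denote derivatives in $\theta$, and $|\cdot|$ is the Euclidean or operator norm. A subscript $*$ means conditioning on the data. The symbols $O_P$ and $o_P$ refer to the joint law of data and subsample, and "w.h.p." means with probability tending to one. Set
$$g=\dot m_{\hat\theta},\qquad H=-\mathbb P_n\ddot m_{\hat\theta},\qquad h=\tilde\theta-\hat\theta,$$
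$$\Lambda_R=\frac1{n^2}\sum_i\frac{g(Z_i)g(Z_i)^\top}{\pi_i},\qquad \Lambda_P=\Lambda_R-\frac sn\,\mathbb P_ngg^\top .$$

**Assumptions.**

- **(A1)** The function $\theta\mapsto m_\theta(z)$ is concave and twice differentiable on a convex set containing $\Theta$. Its expectation is finite and is maximized at an interior point $\theta_0$ of $\Theta$.
- **(A2)** $|\ddot m_\theta(z)-\ddot m_{\theta'}(z)|\le\psi(z)|\theta-\theta'|$. The functions $g_0=\dot m_{\theta_0}$, $\ddot m_{\theta_0}$ and $\psi$ are square integrable. The matrices $J=-E\ddot m_{\theta_0}$ and $\Lambda_0=Eg_0g_0^\top$ are positive definite.
- **(A3)** $\mathbb P_n|g|^4=O_P(1)$.
- **(A4)** $K:=\max_i(n\pi_i)^{-1}=O_P(1)$.

These follow from Assumptions 1–5 of [1]. Interiority is tacit there: it underlies both the score equation and Proposition 1 of that paper. We do not need $\Theta$ to be compact. Since (A2) permits differentiation under the expectation, $Eg_0=0$.

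Let $\beta(\mu,\nu)$ be the supremum of $|\int\varphi\,d\mu-\int\varphi\,d\nu|$ over 1-Lipschitz functions $\varphi$ bounded by 1. This distance metrizes weak convergence. We write $\mathcal L$ for the law of a random vector.

**Theorem.** *Assume (A1)–(A4). Let $\Lambda$ be $\Lambda_R$ or $\Lambda_P$ according to the design, and let $V=H^{-1}\Lambda H^{-1}$.*

**(a)** *For both designs,*
$$h=H^{-1}\mathbb P^*g+O_P(1/s)\qquad\text{and}\qquad \beta\big(\mathcal L_*(\sqrt s\,h),\,N(0,V)\big)=o_P(1).$$

**(b)** *If*
$$\sqrt s\,\lambda_{\min}(\Lambda)\to\infty\quad\text{in probability},\tag{N}$$
*then, with $\Phi_d$ the distribution function of $N(0,I_d)$,*
$$P_*\big(\sqrt s\,V^{-1/2}h\le x\big)\to\Phi_d(x)\quad\text{in probability, for every }x\in\mathbb R^d.\tag{1}$$

**(c)** *For (R), condition (N) always holds. For (P), it holds if $s/n\to0$, or if $\max_i s\pi_i\le1-\varepsilon$ w.h.p. for some $\varepsilon>0$.*

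Parts (b) and (c) give Theorem 1 of [1] as stated.

Theorem 2 of [1] asserts (1) for (P) with no condition on $\Lambda_P$. Section 4 shows that this is false. The proof in [1] verifies Lindeberg's condition before standardizing and then multiplies by $\Lambda_P^{-1/2}$, so it implicitly uses $\Lambda_P^{-1}=O_P(1)$. Condition (N) is weaker than that. Part (a) gives the intended Gaussian approximation with no added condition.

## 2. Previous proofs and what is new

Wang, Zou and Wang treat the designs separately, with one Hessian lemma and one central limit lemma for each. For (R) they first prove consistency through a general theorem on Z-estimators. For (P) they use the Basic Corollary of Hjort and Pollard [2].

The shortest route I know from the literature is to use that corollary throughout. It rests on two further results: pointwise convergence of random convex functions is locally uniform, and nearby convex functions have nearby minimizers. One must still verify its quadratic expansion at the random point $\hat\theta$ and prove normality of the score. See Brunel [3] for a recent account of the convexity method. An alternative is Kuchibhotla's deterministic expansion [4], which comes from Banach's fixed point theorem.

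Among later papers, Imberg, Axelson-Fisk and Jonasson [5] put both designs in a common notation and quote the normal approximation from earlier work. Vayness and Sangnier [6] prove unconditional analogues in reproducing kernel Hilbert spaces, with a consistency theorem followed by one limit theorem per design. Wang and Xi [7] obtain second-order results for a two-stage Poisson design.

The present proof makes two simplifications.

1. **Both designs are sequences of independent draws, some possibly empty.** One inequality, (2) below, then provides every moment estimate for both.
2. **Both estimators are trapped in the same ball around the nonrandom point $\theta_0$.** This needs only the averages of three fixed functions. Existence, consistency, rate and linearization follow together. No convergence of objective functions is proved, and no theory of the full-data estimator is assumed.

The individual tools are classical. In particular, trapping the maximizer of a concave function in a ball is an old device; see [8] and [2]. What is new is the combined argument and, to my knowledge, the correction of the Poisson statement with its sharp exponent.

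Apart from the law of large numbers, we quote one limit theorem, which [1] also uses.

**Lyapunov's theorem.** *Fix $d$. For all $M,\varepsilon>0$ there is $\gamma>0$ with the following property. Suppose the $Y_j$ are finitely many independent random vectors in $\mathbb R^d$ whose sum has mean zero and covariance $\Sigma$. If $|\Sigma|\le M$ and $\sum_jE|Y_j|^4\le\gamma$, then $\beta(\mathcal L(\sum_jY_j),N(0,\Sigma))\le\varepsilon$.*

This is the fourth-moment case of [9, Proposition 2.27], which allows a singular limit. Indeed, a sequence of counterexamples with $\gamma\to0$ would have a subsequence along which $\Sigma$ converges, contradicting that proposition.

## 3. Proof of the theorem

### Step 1. One moment bound

Given the data, each design consists of independent draws. In (R) there are $s$ draws with law $\pi$. In (P) there are $n$ draws, and draw $j$ returns index $j$ with probability $s\pi_j$ and nothing otherwise. In both cases, the probabilities of returning index $i$ sum over the draws to $s\pi_i$.

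Let $X_j(f)=f(Z_i)/(ns\pi_i)$ if draw $j$ returns $i$, and let $X_j(f)=0$ if it returns nothing. Then $\mathbb P^*f=\sum_jX_j(f)$. For every $f$, possibly data dependent, and every $q\ge1$,
$$E_*\mathbb P^*f=\mathbb P_nf,\qquad \sum_jE_*|X_j(f)|^q=\frac1n\sum_i\frac{|f(Z_i)|^q}{(ns\pi_i)^{q-1}}\le\Big(\frac Ks\Big)^{q-1}\mathbb P_n|f|^q.\tag{2}$$

Put $\delta=s^{-1/2}$, and let $f$ be a fixed square integrable real function. Chebyshev's inequality and (2) with $q=2$ give
$$P\big(|\mathbb P^*f-\mathbb P_nf|>x\delta\big)\le E\min\{1,\,K\,\mathbb P_nf^2/x^2\}.$$
Since $K\,\mathbb P_nf^2=O_P(1)$ and $s\le n$, it follows that
$$\mathbb P_nf=Ef+O_P(\delta),\qquad \mathbb P^*f=Ef+O_P(\delta).\tag{3}$$

### Step 2. One ball for both estimators

Apply (3) entrywise to $g_0$, $\ddot m_{\theta_0}$ and $\psi$. All weights are nonnegative. Hence there is a positive random $C=O_P(1)$ such that both concave functions $F(\theta)=\mathbb P_nm_\theta$ and $F(\theta)=\mathbb P^*m_\theta$ satisfy
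$$|\dot F(\theta_0)|\le C\delta,\qquad |\ddot F(\theta)+J|\le C(\delta+|\theta-\theta_0|)\quad\text{for all }\theta.$$

Set $\lambda=\lambda_{\min}(J)$, $r=2C\delta/\lambda$ and $\eta=C(\delta+r)$. Let $B$ be the closed ball of radius $r$ about $\theta_0$, so that $|\ddot F+J|\le\eta$ on $B$. Both $r$ and $\eta$ are $O_P(\delta)$. Thus, w.h.p., $B$ lies in the interior of $\Theta$ and $\eta<\lambda/2$.

On this event, follow any unit-speed ray from $\theta_0$. The slope of $F$ starts at no more than $C\delta$, so at distance $r$ it is at most
$$C\delta-(\lambda-\eta)r<0.$$
By concavity it stays negative afterwards. Therefore both maximizers exist, lie in $B$, and are stationary points. In particular, $\mathbb P_ng=0$ and $|H-J|\le\eta$.

The map $\theta\mapsto\mathbb P^*\dot m_\theta+H\theta$ now has derivative of norm at most $2\eta$ on $B$. The mean value inequality between $\hat\theta$ and $\tilde\theta$ gives
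$$|Hh-\mathbb P^*g|\le2\eta|h|\le4\eta r=O_P(1/s).\tag{4}$$
As $|H^{-1}|\le2/\lambda$, this is the expansion in (a).

### Step 3. One application of Lyapunov's theorem

Work on the event $\{\mathbb P_ng=0,\ H\succeq\lambda I/2\}$, which depends only on the data and holds w.h.p. There $E_*\mathbb P^*g=0$, and independence gives
$$s\operatorname{Cov}_*(\mathbb P^*g)=\Lambda_R-s\sum_jE_*X_j(g)\,E_*X_j(g)^\top=\Lambda,$$
because $E_*X_j(g)$ equals $0$ in (R) and $g(Z_j)/n$ in (P).

Take $A=I$ for (a) and $A=V^{-1/2}$ for (b), and put $a=|AH^{-1}|$. In the first case $a\le2/\lambda$. In the second, $a^2=1/\lambda_{\min}(\Lambda)$. So $a=o_P(s^{1/4})$ in both cases.

The vectors $Y_j=\sqrt s\,AH^{-1}X_j(g)$ are conditionally independent. Their sum has conditional mean zero and covariance $AVA^\top$. This covariance is $O_P(1)$, since it is either $I$ or $V$, and $|\Lambda|\le K\,\mathbb P_n|g|^2$. By (2) with $q=4$, and by (4),
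$$\sum_jE_*|Y_j|^4\le\frac{a^4K^3\,\mathbb P_n|g|^4}{s}=o_P(1),\qquad D:=\sqrt s\,Ah-\sum_jY_j=O_P(a\delta)=o_P(1).$$

Adding $D$ changes a conditional law by at most $E_*\min(|D|,2)$ in the distance $\beta$, and the expectation of this bound tends to zero. Lyapunov's theorem therefore yields
$$\beta\big(\mathcal L_*(\sqrt s\,Ah),\,N(0,AVA^\top)\big)=o_P(1).$$
This proves (a). Since $\Phi_d$ is continuous, it also proves (b).

### Step 4. The variance does not degenerate

By (A2) and Step 2, $|g-g_0|\le r(|\ddot m_{\theta_0}|+r\psi)$ w.h.p. Hence
$$\mathbb P_n|g-g_0|^2=o_P(1),\qquad\text{so}\qquad \mathbb P_ngg^\top=\Lambda_0+o_P(1).\tag{5}$$
For every unit vector $u$, Cauchy–Schwarz with $\sum_i\pi_i=1$, followed by Hölder's inequality, gives
$$u^\top\Lambda_Ru\ \ge\ (\mathbb P_n|u^\top g|)^2\ \ge\ \frac{(\mathbb P_n|u^\top g|^2)^3}{\mathbb P_n|g|^4}.$$
By (5) and (A3), $\Lambda_R^{-1}=O_P(1)$, which implies (N) for (R).

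For (P), we have $\Lambda_P=\Lambda_R+o_P(1)$ if $s/n\to0$, and $\Lambda_P\succeq\varepsilon\Lambda_R$ if $\max_is\pi_i\le1-\varepsilon$. This proves (c). ∎

The remaining sections are complements and are not used in this proof.

## 4. The nondegeneracy condition for Poisson sampling

Both examples below use $m_\theta(z)=-(z-\theta)^2/2$, $\Theta=[-1,1]$ and a symmetric $Z$ with $0<EZ^4<\infty$. Assumptions 1–4 of [1] then hold. Moreover $H=1$, and w.h.p. $\hat\theta=\bar Z$ and $g(z)=z-\bar Z$.

**Example 1: some condition is necessary.** Take $\pi_i=1/n$ and $s=n-1$, as [1] permits. With probability $(1-1/n)^n\to e^{-1}$ every observation is selected, and then $\tilde\theta=\hat\theta$. The standardized error has an atom of nonvanishing mass at zero, so (1) fails.

**Example 2: the exponent in (N) is sharp, at every sampling fraction in $(0,1)$.** Fix $0<p<c<1$ and $\alpha>4$, and let $s=\lfloor cn\rfloor$. Let
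$$P(Z=0)=1-p,\qquad P(|Z|>x)=px^{-\alpha}\quad(x\ge1).$$
Choose the inclusion probabilities $s\pi_i$ as follows:

- $1/2$ for the observation of largest modulus;
- $1$ for every other nonzero observation;
- a common value $q_n$ for the zeros, chosen to make the total $s$.

Then $q_n\to(c-p)/(1-p)\in(0,1)$ in probability. The design is therefore feasible w.h.p.; use uniform probabilities otherwise. It satisfies (A4), which is Assumption 5 of [1].

Let $G$ be the value of $|g|$ at the largest observation. Since
$$P\big(\max_i|Z_i|\le xn^{1/\alpha}\big)\to\exp(-px^{-\alpha})\qquad(x>0),$$
$G$ has exact order $n^{1/\alpha}$ in probability. We have
$$n\mathbb P^*g=\sum_i\Big(\frac{N_i}{s\pi_i}-1\Big)g(Z_i)=\pm G+W.$$
The sign is fair. The contribution $W$ of the zeros is conditionally centered and independent of the sign, with $E_*W^2\le n\bar Z^2/q_n=O_P(1)$. Together with (4), this gives
$$V=\Lambda_P=\frac{s}{n^2}\big(G^2+O_P(1)\big),\qquad nh=\pm G+O_P(1).$$
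Thus $\sqrt s\,V^{-1/2}h=\pm1+o_P(1)$, and (1) fails.

Here $\Lambda_P$ has exact order $s^{-1+2/\alpha}$. Taking $\alpha$ close to 4 shows that $\sqrt s$ in (N) cannot be replaced by $s^\kappa$ for any $\kappa>1/2$.

In this example the budget suffices to take every observation with $g_0\ne0$. The next result shows that (1) holds whenever the budget falls short of this in every direction.

**Proposition.** *Assume (A1)–(A4) and let $c=\limsup s/n$. If $P(u^\top g_0(Z)\ne0)>c$ for every unit vector $u$, then (N), and hence (1), holds for (P). In particular, Theorem 2 of [1] holds as printed if $c<1$ and $g_0(Z)$ has a density.*

*Proof.* The continuous functions $u\mapsto E\min(b|u^\top g_0|,1)$ increase to $P(u^\top g_0\ne0)$ as $b\to\infty$. By compactness of the unit sphere, there are $b,\varepsilon>0$ for which this function is at least $c+3\varepsilon$ everywhere on the sphere.

Put $\phi_u=\min(b|u^\top g|,1)$. The map $u\mapsto\mathbb P_n\phi_u$ has Lipschitz constant at most $b\,\mathbb P_n|g|=bE|g_0|+o_P(1)$. By (5) and the law of large numbers on a finite net, $\inf_u\mathbb P_n\phi_u\ge c+2\varepsilon$ w.h.p.

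Since $\pi_i^{-1}\ge s$ and $\phi_u^2\le\phi_u$, Cauchy–Schwarz gives, w.h.p. and for all unit $u$,
$$b^2u^\top\Lambda_Pu\ \ge\ \frac1{n^2}\sum_i(\pi_i^{-1}-s)\phi_u(Z_i)^2\ \ge\ (\mathbb P_n\phi_u)^2-\frac sn\mathbb P_n\phi_u\ \ge\ \varepsilon^2.\qquad∎$$

## 5. The companion results

The unconditional limits and optimal probabilities of [1] also have short proofs. We do not treat its pilot-based algorithms (Theorems 5 and 6).

**Unconditional limits [1, Theorems 1′ and 2′].** *Assume (A1)–(A4). Suppose $s/n\to c$ and $n^{-2}\sum_ig_0(Z_i)g_0(Z_i)^\top/\pi_i$ converges in probability to a constant matrix $\Lambda_\pi$. Then $\sqrt s(\tilde\theta-\theta_0)$ converges in law to a centered normal vector. Its covariance is $J^{-1}(\Lambda_\pi+c\Lambda_0)J^{-1}$ for (R) and $J^{-1}\Lambda_\pi J^{-1}$ for (P).*

*Proof.* By (5), $K\,\mathbb P_n|gg^\top-g_0g_0^\top|=o_P(1)$. Hence $\Lambda_R\to\Lambda_\pi$ and $\Lambda_P\to\Lambda_\pi-c\Lambda_0$ in probability. Since $H\to J$ in probability, $V$ has a constant limit $V_\infty$.

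The mean value inequality on $B$, applied to the full-data gradient, gives
$$|J(\hat\theta-\theta_0)-\mathbb P_ng_0|\le\eta r=O_P(1/s).$$
So $U=\sqrt s(\hat\theta-\theta_0)$ converges in law to $N(0,cJ^{-1}\Lambda_0J^{-1})$, by the i.i.d. central limit theorem. Finally,
$$Ee^{\mathrm it^\top(U+\sqrt s\,h)}=E\big[e^{\mathrm it^\top U}\,E_*e^{\mathrm it^\top\sqrt s\,h}\big].$$
By (a), the inner expectation tends in probability to $e^{-t^\top V_\infty t/2}$. Bounded convergence shows that the limit is normal and that the two covariances add. Condition (N) is not needed. ∎

**Optimal probabilities [1, Theorems 3 and 4].** *Put $t_i=|g(Z_i)|$, not all zero. Then $\pi_i\propto t_i$ minimizes $\operatorname{tr}\Lambda_R$. If $\tau>0$ satisfies $\sum_i\min(t_i,\tau)=s\tau$, then $\pi_i\propto\min(t_i,\tau)$ minimizes $\operatorname{tr}\Lambda_P$.* Here $\pi_i=0$ is allowed when $t_i=0$, with $0/0=0$.

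*Proof.* This is the usual Lagrange multiplier argument. Each trace equals $n^{-2}\sum_it_i^2/\pi_i$ plus a constant. Let $w=1$ for (R) and $w=1/s$ for (P). For $\mu>0$, the function $x\mapsto t_i^2/x+\mu^2x$ is minimized on $[0,w]$ at $\min(t_i/\mu,w)$. If these minimizers sum to one, adding over $i$ shows that they are optimal. Take $\mu=\sum_it_i$ for (R) and $\mu=s\tau$ for (P). ∎

The threshold in [1, Theorem 4] is such a $\tau$. It is defined through order statistics as $\tau=\sum_{i\le n-k}t_{(i)}/(s-k)$, where the two conditions imposed on $k$ rearrange to $t_{(n-k)}<\tau\le t_{(n-k+1)}$. Therefore $\sum_i\min(t_i,\tau)=(s-k)\tau+k\tau=s\tau$.
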